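\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\prim{{\rm prim}}
\def\res{{\rm res}}
\def\Ann{{\rm Ann}}
\def\FL{{\rm FL}}
\def\tr{{\rm tr}}
\def\ai{\mathfrak{a}}

\begin{document}

\begin{center}
{\LARGE\bf The largest families of fake linear cycles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Duque Franco and Villaflor Loyola constructed fake linear cycles on smooth hypersurfaces of every even dimension $n$ and degree $d\ge 2+\frac4n$. Their examples form a countable subset of the moduli space. We prove, in the same range, that the locus of hypersurfaces containing a fake linear cycle has codimension exactly $\binom{n/2+1+d}{d}-(\frac n2+2)^2$. Its largest families consist of the hypersurfaces containing $d$ linear cycles of a pencil with fixed rational cross-ratios, and each of these contains infinitely many fake linear cycles. The optimality uses the recent proof of the Eisenbud--Green--Harris conjecture. We also prove that the locus is Zariski dense exactly for quartic surfaces and cubic fourfolds, and that in degrees $3$ and $4$ fake linear cycles occur on hypersurfaces with no linear cycle.
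\end{abstract}

\section{Introduction}

Fix an even integer $n\ge2$ and a degree $d\ge 2+\frac4n$. Let $S$ be the homogeneous coordinate ring of $\P^{n+1}$, and let $U\subseteq S_d$ be the set of forms $f$ such that $X_f=\{f=0\}$ is smooth. A non-zero Hodge cycle $\delta\in H^{\frac n2,\frac n2}(X_f,\Q)_\prim$ has an associated Artinian Gorenstein algebra $R^{f,\delta}=S/J^{f,\delta}$, and $J^{f,\delta}_d$ is the Zariski tangent space of its Hodge locus $V_\delta$. If $\delta$ is the primitive class of a \textit{linear cycle}, that is, of a linear subvariety of dimension $\frac n2$, the Hilbert series of this algebra is
\begin{equation}\label{eqHS}
(1+t+\cdots+t^{d-2})^{\frac n2+1}.
\end{equation}
In that case $V_\delta$ has codimension $c(\frac n2+1)$, where
$$
c(k):=\binom{d+k-1}{d}-k^2 .
$$
Green \cite{Green} and Voisin \cite{Voisin88} for $n=2$, and Otwinowska \cite{Otw} for $d\gg n$, proved that no other Hodge locus is as large. Tangent spaces, however, do not single out linear cycles. Following \cite[Definition 7.1]{DV25}, we call $\delta$ a \textit{fake linear cycle} if $R^{f,\delta}$ has Hilbert series \eqref{eqHS} and $\delta$ is not a multiple of the primitive class of any linear cycle. For $d>2+\frac4n$ it is equivalent to replace the first condition by ${\rm codim}\,T_fV_\delta=c(\frac n2+1)$ (Remark \ref{rmkdef}). We count fake linear cycles up to scalars, and we put
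$$
\FL:=\{f\in U:\ X_f\text{ contains a fake linear cycle}\}.
$$
By \cite{CDK} this is a countable union of algebraic subvarieties. We compute its dimension and find all its subvarieties of that dimension.

Given a tuple $r=(r_1,\ldots,r_d)$ of distinct complex numbers, let $\mathcal S_r\subseteq U$ be the set of forms which, in some linear coordinates $(u,v,x_1,\ldots,x_{\frac n2},y_1,\ldots,y_{\frac n2})$, can be written as
\begin{equation}\label{eqstar}
f=\prod_{j=1}^d(u-r_jv)+x_1g_1+\cdots+x_{\frac n2}g_{\frac n2},\qquad g_i\in S_{d-1}.
\end{equation}
The linear cycles $\Pi_j=\{x=0,\ u=r_jv\}\subseteq X_f$ belong to a pencil, and we say that they form a \textit{star}.

\begin{theorem}\label{thmA}
Let $n\ge2$ be even and $d\ge2+\frac4n$.
\begin{itemize}
\item[(i)] Let $r\in\Q^d$ have distinct entries. Then $\mathcal S_r$ is an irreducible closed subvariety of $U$ of codimension
$$
c(\tfrac n2+2)=\binom{\frac n2+1+d}{d}-\Big(\frac n2+2\Big)^2 .
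$$
Every member of $\mathcal S_r$ contains infinitely many fake linear cycles, among them
$$
\sum_{j=1}^d\frac{[\Pi_j]_\prim}{a-r_j},\qquad a\in\Q\setminus\{r_1,\ldots,r_d\}.
$$
\item[(ii)] Every irreducible locally closed subvariety $Z\subseteq U$ contained in $\FL$ has codimension at least $c(\frac n2+2)$.
\item[(iii)] Equality holds in (ii) if and only if $Z$ is open in $\mathcal S_r$ for some $r\in\Q^d$.
\end{itemize}
\end{theorem}

Duque Franco and Villaflor Loyola discovered fake linear cycles in Fermat varieties of degrees $3$, $4$ and $6$ \cite{DV23}. In \cite[Theorem 1.1]{DV25} they proved, for all $d\ge2+\frac4n$, that infinitely many hypersurfaces contain infinitely many of them. Their equations are sums of binary forms with rational roots, so they give countably many points of the moduli space. Theorem \ref{thmA} replaces these points by families of the largest possible dimension. For example, this dimension is $28$ in the $40$-dimensional moduli space of quintic surfaces, and $46$ in the $56$-dimensional moduli space of cubic sixfolds.

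The cycles in (i) are cones over the $0$-dimensional fake linear cycles of \cite[Theorem 7.1]{DV25}; what is new in (i) is that the $g_i$ are arbitrary. For $n=2$, equation \eqref{eqstar} says that the surface has a star point in the sense of Cools and Coppens \cite{CC}. Compare also the split hypersurfaces in Kloosterman's work on combinations of two linear cycles \cite{Kl}.

All the examples above are combinations of linear cycles, and one might hope to classify fake linear cycles by proving that this is always so. Our second result shows that it is not.

\begin{theorem}\label{thmB}
Let $n\ge2$ be even and $d\ge2+\frac4n$.
\begin{itemize}
\item[(i)] The set $\FL$ is Zariski dense in $U$ if and only if $(n,d)=(2,4)$ or $(4,3)$.
\item[(ii)] If $d\in\{3,4\}$, there is a smooth hypersurface of dimension $n$ and degree $d$ which contains a fake linear cycle but no linear cycle. If moreover $d>2+\frac4n$, it can be chosen to contain infinitely many fake linear cycles.
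\end{itemize}
\end{theorem}

Both theorems rest on one construction. The algebra $R^{f,\delta}$ is a Gorenstein quotient of the Jacobian ring with socle in degree $(\frac n2+1)(d-2)$. When $\delta$ is fake, its periods with one more order of pole define further Gorenstein quotients, with socle in degree $(\frac n2+2)(d-2)$. Their ideals contain every direction in which $\delta$ remains a fake linear cycle. This construction is a variant of Maclean's quadratic fundamental form \cite{Mac}, which is evaluated on linear forms in the proof of \cite[Theorem 7.2]{DV25}.

To bound the Hilbert functions of the new quotients we use the Eisenbud--Green--Harris conjecture \cite{EGH}, whose connection with Hodge loci goes back to Otwinowska \cite{Otw}. The conjecture is proved over $\C$ in the recent preprint \cite{OAI}. Theorem \ref{thmA}(ii),(iii) and Remark \ref{rmkdef} depend on that preprint. Theorem \ref{thmA}(i) and Theorem \ref{thmB} do not.

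Section \ref{sec2} collects what we need about Gorenstein ideals and periods. In Section \ref{sec3} we compute the periods of a star. In Section \ref{sec4} we deform fake linear cycles and finish the proof of Theorem \ref{thmA}; we also give the sharp bound for the dimension of the set of fake linear cycles of one hypersurface. Section \ref{sec5} treats quartic surfaces and cubic fourfolds, and Section \ref{sec6} proves Theorem \ref{thmB}.

\section{Preliminaries}\label{sec2}

We write
$$
m:=\tfrac n2+1,\qquad \sigma:=m(d-2),\qquad \P^{n+1}=\P(V),\qquad \dim V=2m .
$$
The hypothesis $d\ge2+\frac4n$ says that $d\le\sigma$, with equality only for quartic surfaces and cubic fourfolds. For $f\in U$, the Jacobian ideal is $J^f$, and $R^f=S/J^f$. For a subspace $W\subseteq V$, let $W^\perp\subseteq S_1$ be the space of linear forms vanishing on $W$, let $I_W$ be the ideal they generate, and put
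$$
W^f:=\{e\in V:\ (\partial_ef)|_W=0\}.
$$
Finally let $p_a:=1+t+\cdots+t^a$. The coefficient of $t^d$ in $p_{d-2}^k$ is $c(k)$, so $c(k)$ is non-decreasing in $k$.

\subsection{Artinian Gorenstein quotients of the Jacobian ring}

Fix $f\in U$. A \textit{functional of weight $k$} is a non-zero linear map $\phi:S_{k(d-2)}\to\C$ vanishing on $J^f$. Let $\Ann(\phi)$ be the largest homogeneous ideal whose part of degree $k(d-2)$ is $\ker\phi$. It contains $J^f$, and $S/\Ann(\phi)$ is Artinian Gorenstein with socle in degree $k(d-2)$.

\begin{lemma}\label{lemlin}
If a functional $\phi$ of weight $k$ vanishes on $I_W$, then $\dim W\ge k$. If $\dim W=k$, then $\Ann(\phi)=J^f+I_W$, the quotient by this ideal has Hilbert series $p_{d-2}^k$, and $\dim W^f=2m-k$.
\end{lemma}

\begin{proof}
Let $w=\dim W$. The partial derivatives of $f$ have no common zero in $\P(W)$, so $w$ general combinations of them restrict to a regular sequence on $W$. Together with $I_W$ they generate a complete intersection $I\subseteq\Ann(\phi)$ with socle in degree $w(d-2)$. Hence $w\ge k$. If $w=k$, the two Gorenstein ideals have the same socle degree, so they coincide. In particular the restrictions to $W$ of the partial derivatives span a space of dimension exactly $k$.
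\end{proof}

\begin{definition}
If $\dim W=k$ in Lemma \ref{lemlin}, we say that $\phi$ is of \textit{linear type}, with \textit{support} $W$.
\end{definition}

By the lemma, the support and the line $\C\phi$ determine each other. For any $\phi$ of weight $k$ we have $\dim(S/\Ann(\phi))_1\ge k$, with equality exactly when $\phi$ is of linear type. The same holds in degree $d$, as a consequence of the Eisenbud--Green--Harris conjecture.

\begin{theorem}[{\cite[\S1]{OAI}}]\label{thmEGH}
Let $I\subseteq\C[z_1,\ldots,z_N]$ be a homogeneous ideal containing a regular sequence of $N$ forms of degrees $2\le a_1\le\cdots\le a_N$. Then some monomial ideal containing $z_1^{a_1},\ldots,z_N^{a_N}$ has the same Hilbert function as $I$.
\end{theorem}

\begin{prop}\label{propEGH}
Let $\phi$ be a functional of weight $k$, where $k(d-2)>d$. Then $\Ann(\phi)_d$ has codimension at least $c(k)$ in $S_d$. Equality holds if and only if $\phi$ is of linear type.
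\end{prop}

\begin{proof}
Put $s=k(d-2)$. By Theorem \ref{thmEGH}, the Hilbert function of $S/\Ann(\phi)$ counts a set $\Delta$ of monomials which is closed under taking divisors, and in which all exponents are at most $d-2$. Let $w\in\Delta$ have degree $s$. If its exponents are $a_i$, its divisors are counted by the polynomial $\prod_ip_{a_i}$.

Suppose that $w$ is not of the form $(z_{i_1}\cdots z_{i_k})^{d-2}$. Then it has two exponents $a,b$ with $1\le a\le b\le d-3$. Replacing them by $a-1,b+1$ increases no coefficient of the product, because
$$
p_ap_b-p_{a-1}p_{b+1}=t^ap_{b-a}.
$$
After finitely many replacements the product is $p_{d-2}^k$. The last replacement has $(a,b)=(1,d-3)$, and it subtracts $t\,p_{d-4}\,p_{d-2}^{k-1}$, whose coefficients in degrees $1,\ldots,s-1$ are positive. So $w$ has more than $c(k)$ divisors of degree $d$.

If instead $w=(z_{i_1}\cdots z_{i_k})^{d-2}$, it has exactly $c(k)$ such divisors. This proves the inequality. In case of equality, $w$ has this form and every element of $\Delta$ of degree $d$ divides $w$. The elements of $\Delta$ of degree $s-1\ge d$ then involve only the variables of $w$, so there are at most $k$ of them. Gorenstein duality gives $\dim(S/\Ann(\phi))_1\le k$, and $\phi$ is of linear type. The converse is part of Lemma \ref{lemlin}.
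\end{proof}

\subsection{Periods of a cohomology class}

Let $\Omega$ be the standard generator of $H^0(\Omega^{n+1}_{\P^{n+1}}(n+2))$, and let $F^\bullet$ be the Hodge filtration of $H^n(X_f,\C)_\prim$. For a primitive class $\gamma$ and $q\ge1$ put
$$
\lambda^q_\gamma(A):=(q-1)!\int_{X_f}\gamma\cup\res\Big(\frac{A\,\Omega}{f^q}\Big),\qquad A\in S_{qd-2m}.
$$
We use Griffiths' theory \cite{Gri}, \cite[Chapter 6]{VoisinII} in the following form. The residues with pole order $q$ span $F^{n+1-q}$, and they identify $R^f_{qd-2m}$ with $F^{n+1-q}/F^{n+2-q}$. Reduction of the pole order gives
\begin{equation}\label{eqpole}
\lambda^{q+1}_\gamma(A\,\partial_ef)=\lambda^q_\gamma(\partial_eA),\qquad e\in V.
\end{equation}
Let $(f_t,\gamma_t)$ be a holomorphic curve through $(f,\gamma)$, let $G=\dot f_0$, and suppose that the Gauss--Manin derivative of $\gamma_t$ vanishes at $t=0$. Differentiating under the residue we get
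\begin{equation}\label{eqder}
\frac{d}{dt}\Big|_{t=0}\lambda^q_{\gamma_t}(A)=-\lambda^{q+1}_\gamma(GA).
\end{equation}

A class $\gamma$ belongs to $F^{\frac n2}$ if and only if $\lambda_\gamma^{m-1}=0$. For such a class we write
$$
\lambda_\gamma:=\lambda^m_\gamma:S_\sigma\to\C,\qquad \mu_\gamma:=\lambda_\gamma^{m+1}:S_{\sigma+d}\to\C .
$$
The map $\gamma\mapsto\lambda_\gamma$ induces an isomorphism $F^{\frac n2}/F^{\frac n2+1}\simeq(R^f_\sigma)^\vee$. By \cite{CG}, the cup product on $H^{\frac n2,\frac n2}_\prim$ is a non-zero multiple of the product $R^f_\sigma\times R^f_\sigma\to R^f_{2\sigma}$. Hence, if a non-zero Hodge cycle $\delta$ corresponds to $P_\delta\in R^f_\sigma$, its associated ideal is
$$
J^{f,\delta}:=(J^f:P_\delta)=\Ann(\lambda_\delta).
$$
We say that $\gamma\in F^{\frac n2}$ is of linear type with support $L$ if $\lambda_\gamma$ is. Thus a Hodge cycle has Hilbert series \eqref{eqHS} exactly when it is of linear type. Two classes of type $(\frac n2,\frac n2)$ with the same support are proportional.

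\begin{lemma}\label{lemfake}
The primitive class of a linear cycle $\Pi=\P(L)\subseteq X_f$ is of linear type with support $L$. A Hodge cycle of linear type with support $L$ is fake if and only if $f|_L\ne0$, and this holds if and only if $L^f\ne L$.
\end{lemma}

\begin{proof}
The class $[\Pi]_\prim$ is non-zero, since otherwise $\Pi$ would have self-intersection $\frac1d$. It remains a Hodge cycle along $f+tG$ for every $G\in(I_L)_d$. By \eqref{eqder} with $q=m-1$, its functional vanishes on $(I_L)_d\cdot S_{\sigma-d}=(I_L)_\sigma$. This proves the first assertion, and with it the first equivalence. By Euler's formula, $f|_L=0$ if and only if $L\subseteq L^f$, and both spaces have dimension $m$.
\end{proof}

\begin{remark}\label{rmkdef}
If $d>2+\frac4n$, Proposition \ref{propEGH} applies with $k=m$. So a Hodge cycle is of linear type as soon as $T_fV_\delta$ has codimension $c(m)$, and the definitions of fake linear cycle in the introduction and in Section 7 of \cite{DV25} agree. If $d=2+\frac4n$, every non-zero primitive Hodge cycle satisfies the condition on the tangent space, and only the condition \eqref{eqHS} is a restriction.
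\end{remark}

\section{Periods of stars}\label{sec3}

Let $f\in U$, and suppose that its restriction to a subspace $K$ of dimension $m+1$ is a form $h(u,v)$ in two of the coordinates of $K$. In suitable coordinates $K=\{x=0\}$ and $f=h+\sum_{i=1}^{m-1}x_ig_i$. Writing $\bar g_i=g_i|_K$, we have
\begin{equation}\label{eqK}
S/(J^f+I_K)=\C[u,v,y_1,\ldots,y_{m-1}]/\langle h_u,h_v,\bar g_1,\ldots,\bar g_{m-1}\rangle .
\end{equation}
This ring is Artinian, so the $m+1$ forms on the right are a regular sequence. In particular $h$ is non-zero and has simple roots.

\begin{prop}\label{propstar}
Let $f\in U$ be as in \eqref{eqstar}, with $r\in\C^d$.
\begin{itemize}
\item[(i)] Every linear relation among the classes $[\Pi_j]_\prim$ is a multiple of $\sum_j[\Pi_j]_\prim=0$.
\item[(ii)] For $a\in\C\setminus\{r_1,\ldots,r_d\}$, the class $\sum_j(a-r_j)^{-1}[\Pi_j]_\prim$ is of linear type with support $L_a=\{x=0,\ u=av\}$.
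\item[(iii)] The class $\sum_jr_j[\Pi_j]_\prim$ is of linear type with support $L_\infty=\{x=0,\ v=0\}$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{eqK}, the sequence $u,v,\bar g_1,\ldots,\bar g_{m-1}$ is regular. Hence $T=\C[u,v,y]/\langle\bar g_1,\ldots,\bar g_{m-1}\rangle$ is a free graded $\C[u,v]$-module. A homogeneous basis of it has exactly one element of degree $(m-1)(d-2)$, the socle degree of $T/\langle u,v\rangle$. Taking the coefficient of that element defines a $\C[u,v]$-linear map
$$
\tr:S\to T\to\C[u,v]
$$
which sends $S_\sigma$ onto $\C[u,v]_{d-2}$. It kills $I_K$, and it sends $J^f_\sigma$ into $\langle h_u,h_v\rangle_{d-2}=0$. Therefore
$$
\epsilon_a(A):=\tr(A)(a,1)\quad(a\in\C),\qquad\epsilon_\infty(A):=\tr(A)(1,0)
$$
are functionals of weight $m$ and of linear type, with supports $L_a$ and $L_\infty$.

Put $p(t)=\prod_j(t-r_j)$. For a polynomial $B$ of degree at most $d-2$, write $B/p$ in partial fractions, and then evaluate at $a$ and expand at infinity. This gives
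\begin{equation}\label{eqLag}
\sum_j\frac{\epsilon_{r_j}}{p'(r_j)(a-r_j)}=\frac{\epsilon_a}{p(a)},\qquad
\sum_j\frac{\epsilon_{r_j}}{p'(r_j)}=0,\qquad
\sum_j\frac{r_j\,\epsilon_{r_j}}{p'(r_j)}=\epsilon_\infty .
\end{equation}
Any $d-1$ of the $\epsilon_{r_j}$ are independent, so the middle identity is the only relation among them up to a scalar.

By Lemma \ref{lemfake}, the functional of $[\Pi_j]_\prim$ is a non-zero multiple of $\epsilon_{r_j}$. The cycle $\sum_j\Pi_j$ is a linear section of $X_f$, so these functionals add up to zero. It follows that
$$
\lambda_{[\Pi_j]_\prim}=\kappa\,\frac{\epsilon_{r_j}}{p'(r_j)}
$$
with $\kappa\ne0$ independent of $j$. The three assertions now follow from \eqref{eqLag}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmA}(i)]
For rational $a$ and $r$, the classes in Proposition \ref{propstar}(ii) are rational. They are fake because $f|_{L_a}\ne0$, and no two are proportional because their supports differ.

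The set $\mathcal S_r$ is not empty, as one sees by taking $g_i=x_i^{d-1}+y_i^{d-1}$. It is the image of an open subset of ${\rm GL}(V)\times S_{d-1}^{m-1}$, so it is irreducible. At a point $(1,g)$ over $f$, the differential of this parametrization has image $(J^f+I_K)_d$. By \eqref{eqK} this space has codimension $c(m+1)$, and hence so does $\mathcal S_r$.

To see that $\mathcal S_r$ is closed, consider the pairs formed by $f\in U$ and a flag $K'\subset K$ of dimensions $m-1$ and $m+1$, such that $f|_K$ comes from a form $h$ on $K/K'$. They form a variety which is proper over $U$, and on it $h$ always has simple roots. Among binary forms with simple roots all ${\rm GL}_2$-orbits have the same dimension, so they are closed. Thus prescribing the orbit of $h$ is a closed condition.
\end{proof}

\section{Deformations of fake linear cycles}\label{sec4}

Let $\gamma\in F^{\frac n2}$ be a class of linear type with support $L$. Write $\lambda=\lambda_\gamma$ and $\mu=\mu_\gamma$. For $x,x'\in L^\perp$ define
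$$
\nu_{x,x'}(A):=\mu(xx'A),\qquad A\in S_{\sigma+d-2}=S_{(m+1)(d-2)}.
$$

\begin{prop}\label{propnu}
The maps $\nu_{x,x'}$ have the following properties.
\begin{itemize}
\item[(i)] Each $\nu_{x,x'}$ vanishes on $J^f$. So it is either zero or a functional of weight $m+1$.
\item[(ii)] If $x\in L^\perp$ and $\nu_{x,x'}=0$ for all $x'\in L^\perp$, then $x$ vanishes on $L^f$.
\item[(iii)] Let $(f_t,\gamma_t)$ be a curve as in \eqref{eqder}, with every $\gamma_t$ of linear type. Then $G\in\Ann(\nu_{x,x'})$ whenever $\nu_{x,x'}\neq0$. If the support of $\gamma_t$ is constant, then $\mu(xGA)=0$ for all $x\in L^\perp$ and $A\in S_{\sigma-1}$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By \eqref{eqpole}, $\mu(xx'A\,\partial_ef)=\lambda(\partial_e(xx'A))$. This is zero since $\partial_e(xx'A)\in I_L$.

(ii) Let $e\in L^f$, so that $\partial_ef\in I_L$. For every $A\in S_\sigma$, the hypothesis and \eqref{eqpole} give
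$$
0=\mu(xA\,\partial_ef)=\lambda(\partial_e(xA))=x(e)\,\lambda(A).
$$
As $\lambda\ne0$, we get $x(e)=0$.

(iii) Let $L_t$ be the support of $\gamma_t$. The space $L_t^\perp$ is the kernel of the map $S_1\to S_{\sigma-1}^\vee$ induced by $\lambda_{\gamma_t}$, which has constant rank. So each $x\in L^\perp$ extends holomorphically to $x_t\in L_t^\perp$. Differentiating $\lambda_{\gamma_t}(x_tA)=0$ with \eqref{eqder} we find
$$
\mu(xGA)=\lambda(\dot x_0A),\qquad A\in S_{\sigma-1}.
$$
The right hand side vanishes when $A$ is a multiple of some $x'\in L^\perp$, which is the first claim. If $L_t$ is constant we may take $\dot x_0=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmA}(ii) and (iii)]
Let $B$ be a small ball in the smooth locus of $Z$. For a non-zero flat rational section $\delta$ of the primitive cohomology over $B$, let $B_\delta$ be the set where $\delta$ is a Hodge cycle of linear type. It is a closed analytic subset, defined by the vanishing of $\lambda_\delta^{m-1}$ and by the condition that $S_1\to S_{\sigma-1}^\vee$ have rank at most $m$. There are countably many $\delta$, so some point of $B$ lies in none of the $B_\delta$ different from $B$. Let $\delta$ be a fake linear cycle at that point. Then $B_\delta=B$. Since $f|_L\ne0$ is an open condition, after shrinking $B$ the class $\delta$ is a fake linear cycle at every point of $B$.

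Fix $f\in B$, and let $L$ be the support of $\delta$ there. By Lemma \ref{lemfake}, some $x\in L^\perp$ does not vanish on $L^f$. By Proposition \ref{propnu}, the $\nu_{x,x'}$ are not all zero, and each non-zero one is a functional of weight $m+1$ with
\begin{equation}\label{eqT}
T_fZ\subseteq\Ann(\nu_{x,x'})_d .
\end{equation}
Since $(m+1)(d-2)>d$, Proposition \ref{propEGH} gives ${\rm codim}\,Z\ge c(m+1)$. This proves (ii).

Assume now that ${\rm codim}\,Z=c(m+1)$. We show in four steps that $f\in\mathcal S_r$ for some $r\in\Q^d$.

\medskip\noindent\textit{Step 1: the $\nu_{x,x'}$ are proportional.} For each non-zero $\nu_{x,x'}$, Proposition \ref{propEGH} shows that \eqref{eqT} is an equality and that $\nu_{x,x'}$ is of linear type. Its ideal is then generated in degrees less than $d$, so its kernel is the part of degree $(m+1)(d-2)$ of the ideal generated by $T_fZ$. This kernel does not depend on $x,x'$. Hence
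$$
\nu_{x,x'}=\beta(x,x')\,\nu,
$$
where $\beta$ is a bilinear form on $L^\perp$ and $\nu$ is of linear type. Let $K$ be the support of $\nu$. We have $\dim K=m+1$, $\dim K^f=m-1$ and $T_fZ=(J^f+I_K)_d$.

\medskip\noindent\textit{Step 2: $K$ contains $L$ and $L^f$.} The class $\delta$ is a Hodge cycle along $B$, so by \eqref{eqder} the functional $\lambda_\delta$ vanishes on $T_fZ\cdot S_{\sigma-d}\supseteq(I_K)_\sigma$. Therefore $L\subset K$. Choose $z\in L^\perp\setminus K^\perp$. For $x\in K^\perp$, $x'\in L^\perp$ and $A\in S_{\sigma+d-3}$ we have
$$
\beta(x,x')\,\nu(zA)=\mu_\delta(xx'zA)=\beta(z,x')\,\nu(xA)=0 .
$$
Since $z\notin\Ann(\nu)$, we get $\beta(x,x')=0$. By Proposition \ref{propnu}(ii), every $x\in K^\perp$ vanishes on $L^f$. So $L^f\subset K$.

\medskip\noindent\textit{Step 3: $X_f$ contains a star.} From $L\subset K$ we get $K^f\subset L^f$, and so $K^f\subset K$. Thus $f|_K$ comes from a binary form $h$ on $K/K^f$, which has simple roots by \eqref{eqK}. Take $e\in L^f\setminus K^f$. The form $\partial_eh$ is non-zero, and it vanishes on the image of $L$. So the hyperplane $L$ of $K$ does not map onto $K/K^f$, which means that it contains $K^f$. Choose coordinates $u,v$ on $K/K^f$ such that $L=K\cap\{v=0\}$. As $f|_L\ne0$, we can rescale $u$ so that $h=\prod_j(u-r_jv)$ with $r\in\C^d$. Then $f$ has the form \eqref{eqstar} and $L=L_\infty$.

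\medskip\noindent\textit{Step 4: the roots can be made rational.} By Proposition \ref{propstar}(iii), $\delta=\kappa\sum_jr_j[\Pi_j]_\prim$ for some $\kappa\in\C^\times$. A rational class in the complex span of rational classes lies in their rational span, so also $\delta=\sum_jr'_j[\Pi_j]_\prim$ with $r'\in\Q^d$. By Proposition \ref{propstar}(i) there is $b\in\C$ such that $r'_j=\kappa r_j+b$ for all $j$. Putting $v'=v/\kappa$ and $u'=u+bv'$, we have $u-r_jv=u'-r'_jv'$. Hence $f\in\mathcal S_{r'}$.

\medskip
So $B$ is covered by the countably many closed subvarieties $\mathcal S_r$ with $r\in\Q^d$. One of them contains $B$, and therefore $Z$. Since the dimensions agree, $Z$ is open in it. The converse follows from (i).
\end{proof}

One can also ask how many fake linear cycles a single hypersurface can have. In this respect the examples of \cite{DV25} are already optimal.

\begin{prop}
For every $f\in U$, the Zariski closure of the set of fake linear cycles in $\P(H^n(X_f,\C)_\prim)$ has dimension at most $\frac n2+1$. Equality holds when $f$ is a sum of $\frac n2+1$ binary forms with rational roots in disjoint variables.
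\end{prop}

\begin{proof}
Let $\Sigma$ be the variety of $m$-dimensional subspaces $L$ with $\dim L^f=m$. For each of them $J^f+I_L$ is a complete intersection with socle in degree $\sigma$. This defines a morphism $\Sigma\to\P(H^{\frac n2,\frac n2}_\prim)$ whose image contains all fake linear cycles.

The polar map $\nabla f:V\to V^\vee$ is finite. For $L\in\Sigma$ it restricts to a finite map $L\to(L^f)^\perp$ of degree $(d-1)^m$. By B\'ezout's theorem a hyperplane of $L$ contains at most $(d-1)^{m-1}$ points of a fibre, so a reduced fibre spans $L$. Hence for a general point $p\in L$, the space $L$ is spanned by a subset of the finite set $(\nabla f)^{-1}(\nabla f(p))$. The projection $\{(L,p):L\in\Sigma,\ p\in L\}\to V$ is therefore generically finite on every component, and $\dim\Sigma+m\le2m$.

For a sum of binary forms with rational roots, the joins in the proof of \cite[Theorem 1.1]{DV25} are Zariski dense in a Segre--Veronese image of $(\P^1)^m$.
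\end{proof}

\section{Examples in quartic surfaces and cubic fourfolds}\label{sec5}

In this section $d=\sigma$, so $(m,d)=(2,4)$ or $(3,3)$. We prove that $\FL$ is Zariski dense by adapting Green's density criterion \cite[\S5.3.4]{VoisinII}. The difficulty is to find one rational class of linear type at which the criterion can be checked. We obtain it from an automorphism of order $4$.

Take coordinates $x_1,\ldots,x_m,y_1,\ldots,y_m$, and put
$$
\ai:=\langle x_1,\ldots,x_m\rangle,\qquad E:=\C[y]_d\oplus(\ai^2)_d\subseteq S_d .
$$
Subscripts on $f$ denote partial derivatives. For $f\in E$ consider the symmetric matrix $N$ with entries
$$
N_{ij}:=\int_0^1f_{x_ix_j}(tx,y)\,dt,\qquad\text{so that}\qquad f_{x_i}=\sum_jN_{ij}x_j .
$$
Let $P=\det N$ and let $C_{ij}$ be the cofactors of $N$, which are quadrics. If $f\in E\cap U$, then $J^f+\ai=\langle x_i,f_{y_i}\rangle_{i}$ is a complete intersection with socle in degree $\sigma$. By the transformation law for residues and local duality \cite[Chapter 5, \S1]{GH}, it equals $(J^f:P)$. So if $\rho:S_{2\sigma}\to\C$ has kernel $J^f_{2\sigma}$, the functional $A\mapsto\rho(PA)$ is of linear type with support $\{x=0\}$.

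Let $\tau$ be the linear map
$$
\tau(x;y)=\begin{cases}(x_1,-{\rm i}x_2;\ y_1,{\rm i}y_2)&\text{if }m=2,\\ (x_1,-x_2,-{\rm i}x_3;\ y_1,-y_2,{\rm i}y_3)&\text{if }m=3,\end{cases}
$$
and let $E^\tau\subseteq E$ be the space of invariant forms. Let $f\in E^\tau\cap U$. Since $\det\tau=1$, the map $\tau^*$ acts trivially on $F^{\frac n2+1}=\C\cdot\res(\Omega/f^{m-1})$ and on its complex conjugate. Hence the $(-1)$-eigenspace $H_f^-\subseteq H^n(X_f,\C)_\prim$, which is defined over $\Q$, is purely of type $(\frac n2,\frac n2)$.

\begin{lemma}\label{lemmu}
Let $f\in E^\tau\cap U$, and let $\gamma$ be the class of type $(\frac n2,\frac n2)$ with $\lambda_\gamma(A)=\rho(PA)$. Then $\gamma\in H_f^-$, and
$$
\mu_\gamma(x_ix_jA)=\rho(C_{ij}A)\qquad\text{for all }A\in S_{2\sigma-2}.
$$
\end{lemma}

\begin{proof}
Write $\tau^*x_i=\chi_ix_i$. As $\prod_i\chi_i^2=-1$, we have $\tau^*P=-P$ and $\tau^*C_{ij}=-\chi_i\chi_jC_{ij}$. The functional $\rho$ is invariant, because $R^f_{2\sigma}$ is spanned by the Hessian determinant of $f$. So $\lambda_\gamma$ is anti-invariant, and therefore so are $\gamma$ and $\mu_\gamma$.

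By Cramer's rule, $x_kC_{ij}-x_jC_{ik}\in\langle f_{x_1},\ldots,f_{x_m}\rangle$. The relations $x_k(x_ix_j)=x_j(x_ix_k)$ generate the syzygies of $\ai^2$. Hence the formula $\mu_0(x_ix_jA):=\rho(C_{ij}A)$ defines a linear map on $(\ai^2)_{2\sigma}$, and it is anti-invariant.

We claim that $\mu_\gamma$ and $\mu_0$ agree on $(\ai^2\cap J^f)_{2\sigma}$. Let $\sum A_if_{x_i}+\sum B_jf_{y_j}$ be in this space. The $A_i$ have degree $\sigma+1$, so they lie in $\ai+\langle f_{y_j}\rangle_j$. Changing the $B_j$, we may assume $A_i\in\ai$. Then $\sum B_jf_{y_j}\in\ai^2$. The $f_{y_j}$ are a regular sequence on the Cohen--Macaulay ring $S/\ai^2$, so we may also assume $B_j\in\ai^2$. By \eqref{eqpole} and the definition of $\mu_0$, both maps vanish on $B_jf_{y_j}$, and
$$
\mu_\gamma(x_kAf_{x_i})=\frac{\partial x_k}{\partial x_i}\,\rho(PA)=\rho\Big(\sum_jN_{ij}C_{kj}A\Big)=\mu_0(x_kAf_{x_i}).
$$
This proves the claim. It follows that on $(\ai^2)_{2\sigma}$ the difference $\mu_\gamma-\mu_0$ is a multiple of $\rho$. Being both invariant and anti-invariant, it is zero.
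\end{proof}

\begin{lemma}\label{lemgen}
A general $f\in E^\tau$ belongs to $U$ and satisfies
\begin{equation}\label{eqspan}
\big(J^f+\langle C_{ij}\rangle_{i,j}\big)_d=S_d .
\end{equation}
\end{lemma}

\begin{proof}
Both conditions are open in $E^\tau$, so one example for each is enough. The Fermat quartic and the cubic $x_1^3+x_1x_2^2+x_2x_3^2+y_1^3+y_1y_2^2+y_2y_3^2$ are smooth and lie in $E^\tau$. It remains to find examples of \eqref{eqspan}.

For $m=2$ take $f=\frac14(x_1^4+x_2^4+y_1^4+y_2^4)+x_1x_2y_1y_2$. The cofactors generate $\langle x_1^2,x_2^2,y_1y_2\rangle$. The quartic monomials outside this ideal are $y_i^4$, $x_jy_i^3$ and $x_1x_2y_i^2$. Modulo the ideal, each of them is the product of a variable with $f_{y_1}=y_1^3+x_1x_2y_2$ or $f_{y_2}=y_2^3+x_1x_2y_1$.

For $m=3$ take
$$
f=\tfrac13x_1^3+x_2x_3^2+\tfrac12x_2^2y_1+x_1x_2y_2+x_1x_3y_3+y_1^3+y_1y_2^2+y_2y_3^2 .
$$
Then
$$
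N=\begin{pmatrix}x_1&y_2&y_3\\ y_2&y_1&x_3\\ y_3&x_3&x_2\end{pmatrix},
$$
and the cofactors generate the ideal of the Veronese surface $N_{ij}=s_is_j$. On this surface $f_{x_i}=s_i(s_1^3+2s_2s_3^2)$. So we must show that the quartics $f_{y_1},f_{y_2},f_{y_3}$ in $s$ generate all sextics on the cuspidal cubic $s_1^3+2s_2s_3^2=0$. Parametrize it by $s=(-2z^2,1,2z^3)$. The conics become the span of $1,z^2,z^3,\ldots,z^6$, and the sextics become the span of $1,z^2,z^3,\ldots,z^{18}$. Up to scalars, the three quartics become
$$
Q_1=8z^{12}+4z^4+3,\qquad Q_2=8z^{10}-z^2,\qquad Q_3=z^7 .
$$
Each row of the following table produces the listed powers of $z$, modulo those of the rows above it.
$$
\begin{array}{l|l}
\text{products}&\text{powers obtained}\\ \hline
Q_3,\ z^2Q_3,\ \ldots,\ z^6Q_3& z^7,\ z^9,\ z^{10},\ z^{11},\ z^{12},\ z^{13}\\
Q_2,\ z^2Q_2,\ z^3Q_2,\ z^5Q_2& z^2,\ z^4,\ z^5,\ z^{15}\\
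Q_1,\ z^3Q_1,\ z^5Q_1& 1,\ z^3,\ z^{17}\\
z^2Q_1,\ z^4Q_2& z^6,\ z^{14}\\
z^4Q_1,\ z^6Q_2& z^8,\ z^{16}\\
z^6Q_1& z^{18}
\end{array}
$$
All eighteen powers appear.
\end{proof}

\begin{theorem}\label{thmdense}
For quartic surfaces and cubic fourfolds, $\FL$ is Zariski dense in $U$.
\end{theorem}

\begin{proof}
Let $\mathcal Y$ be the variety of pairs $(f,\gamma)$ such that $f\in E\cap U$ and $\gamma\in F^{\frac n2}$ is of linear type with support $\{x=0\}$. Since $\dim F^{\frac n2+1}=1$, it is open in a vector bundle of rank $2$ over $E\cap U$. In both cases $\dim E=\dim S_d-2m^2$ and $\dim H^n_\prim=\dim S_d-4m^2+2$. Thus
$$
\dim\mathcal Y=\dim H^n_\prim+2m^2 .
$$
Near a point $(f,\gamma)$ of $\mathcal Y$, parallel transport of the class defines a holomorphic map $\Phi$ to $H^n(X_f,\C)_\prim$. Let $\mathcal Y^-$ be the fixed locus of the automorphism $(f,\gamma)\mapsto(\tau^*f,-\tau^*\gamma)$. It consists of the non-zero multiples of the classes of Lemma \ref{lemmu}. Let $\mathcal Y^-_0\subseteq\mathcal Y^-$ be the Zariski open subset where \eqref{eqspan} holds. It is not empty by Lemma \ref{lemgen}.

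\medskip\noindent\textit{Step 1: $\Phi$ is a submersion at every point of $\mathcal Y_0^-$.} A vector in $\ker d\Phi$ is determined by its image $G\in E$. By Proposition \ref{propnu}(iii),
\begin{equation}\label{eqker}
\mu_\gamma(x_iGA)=0\qquad\text{for all }i\text{ and all }A\in S_{\sigma-1}.
\end{equation}
Taking $A\in\ai$ and using Lemma \ref{lemmu} and \eqref{eqspan}, we get $\rho(G\cdot S_d)=0$. So $G\in J^f$, that is, $G=\theta(f)$ for a linear vector field $\theta$. By \eqref{eqpole}, equation \eqref{eqker} now reads $\lambda_\gamma(\theta(x_i)A)=0$, and hence $\theta(x_i)\in\ai$. Therefore $\theta=\theta'+\sum b_{ij}x_i\partial_{y_j}$, where $\theta'$ preserves the span of the $x_i$ and the span of the $y_j$. Both $G$ and $\theta'(f)$ lie in $E$, so $\sum b_{ij}x_if_{y_j}(0,y)=0$. The forms $f_{y_j}(0,y)$ are independent, so $\theta=\theta'$. Thus $\dim\ker d\Phi\le2m^2$, as required.

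\medskip\noindent\textit{Step 2: some point of $\mathcal Y^-_0$ has $\gamma$ rational.} Near a point of $\mathcal Y_0^-$, the submersion $\Phi$ is equivariant for a group of order $4$. It therefore restricts to a submersion $\mathcal Y^-\to H^-_f$ between the fixed loci. The spaces $H^-_f$ form a local system on $E^\tau\cap U$ whose monodromy preserves a definite lattice, so it becomes trivial on a finite \'etale cover. Its flat sections there are algebraic, by the regularity of the Gauss--Manin connection \cite{Del}. On the corresponding cover of $\mathcal Y_0^-$, the map $\Phi$ is then a dominant morphism to the vector space $H_f^-$. Its image contains a dense Zariski open set, and hence a rational vector.

\medskip\noindent\textit{Step 3: $\FL\cap E$ is Zariski dense in $E$.} We work near the point found in Step 2. If $\Phi(f',\gamma')$ is rational, then $\gamma'$ is a Hodge cycle of linear type, and it is fake because $f'(0,y)\ne0$. A polynomial vanishing on $\FL\cap E$ therefore vanishes on the fibres of $\Phi$ over rational vectors. Since $\Phi$ is a submersion, the polynomial vanishes on the nearby fibres over real vectors by continuity, and on all nearby fibres by analyticity. So it vanishes on $E$.

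\medskip\noindent\textit{Step 4: ${\rm GL}(V)\cdot E$ is dense in $S_d$.} It is enough to find $f\in E$ with $E+J^f_d=S_d$. Take $f=\sum_jy_j^d+\ell^{d-2}\sum_ix_i^2$, where $\ell=\sum_jy_j$. Modulo $E$, the space $J^f_d$ contains all the forms $x_iy_j^{d-1}$ and $x_iy_j\ell^{d-2}$. These span $S_d/E=\bigoplus_ix_i\C[y]_{d-1}$, because for $(m,d)=(2,4)$ and $(3,3)$ the $2m$ forms $y_j^{d-1}$, $y_j\ell^{d-2}$ are a basis of $\C[y]_{d-1}$.

\medskip
As $\FL$ is invariant under ${\rm GL}(V)$, Steps 3 and 4 prove the theorem.
\end{proof}

\section{Fake linear cycles without linear cycles}\label{sec6}

\begin{proof}[\bf Proof of Theorem \ref{thmB}(i)]
By Theorem \ref{thmdense}, it remains to show that $\FL$ is not dense when $d<\sigma$. A fake linear cycle with support $L$ gives a second $m$-dimensional subspace $M=L^f$, and $k:=\dim L/(L\cap M)$ satisfies $1\le k\le m$. The pairs $(L,M)$ with given $k$ depend on $m^2+2km-k^2$ parameters.

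Fix such a pair. The equations $(\partial_ef)|_L=0$ for $e\in M$ say that $f|_L$ comes from $L/(L\cap M)$, and that $k$ independent normal derivatives of $f$ vanish on $L$. These are
$$
\binom{d+m-1}{d}-\binom{d+k-1}{d}+k\binom{d+m-2}{d-1}
$$
independent linear conditions. So $\FL$ lies in a finite union of constructible sets, one for each $k$, of codimension at least
$$
c(m)-c(k)+k\left(\binom{d+m-2}{d-1}-2m\right).
$$
The inequality $d<\sigma$ means that $m=2$ and $d\ge5$, or $m=3$ and $d\ge4$, or $m\ge4$. In each case $\binom{d+m-2}{d-1}>2m$. As $c(m)\ge c(k)$, the codimension is positive.
\end{proof}

For the second part we use two results of Duque Franco and Villaflor Loyola. First, let $f=g+h$ be smooth, where $g$ and $h$ involve disjoint even sets of variables, and let $Z_1\subseteq X_g$ and $Z_2\subseteq X_h$ be middle-dimensional algebraic cycles with non-zero primitive classes. Then the algebra associated to their join is $R^{g,[Z_1]}\otimes R^{h,[Z_2]}$ \cite[Theorem 1.2]{DV25}. Second, let $h=\prod_j(u-r_jv)$ with distinct $r_j\in\Q$. For each $a\in\Q\setminus\{r_1,\ldots,r_d\}$ there is a $0$-cycle on $X_h$ whose associated ideal is $\langle u-av,v^{d-1}\rangle$ \cite[Theorem 7.1]{DV25}.

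\begin{proof}[\bf Proof of Theorem \ref{thmB}(ii)]
Let $m_0=2$ if $d=4$, and $m_0=3$ if $d=3$. Let $U_0$ be the space of smooth forms of degree $d$ in $2m_0$ variables $w$. With $h$ as above, put
$$
f_1=\sum_{i=1}^{m-m_0}h(u_i,v_i).
$$
The $f_0\in U_0$ such that $X_{f_0+f_1}$ contains a linear cycle form a closed subset. We claim that it is not all of $U_0$.

Otherwise there is a holomorphic family of linear cycles $\Pi\subseteq X_f$, with $f=f_0+f_1$, over some open subset of $U_0$. Let $P_\Pi\in R^f=R^{f_0}\otimes R^{f_1}$ correspond to $[\Pi]_\prim$. By \eqref{eqder}, $\C[w]_d\cdot P_\Pi=0$ in $R^f$. The ring $R^{f_0}$ is Gorenstein with socle in degree $2d$, so none of its non-zero elements of degree at most $d$ is killed by $\C[w]_d$. Every component of $P_\Pi$ therefore has degree greater than $d$ in $w$, and $P_\Pi^2=0$. Thus the non-zero real class $[\Pi]_\prim$ has self-intersection zero, against the Hodge--Riemann relations. This proves the claim.

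By Theorem \ref{thmdense} we can choose $f_0$ outside that closed subset, and such that $X_{f_0}$ contains a fake linear cycle $\delta_0$. Let $L_0$ be its support. If $m=m_0$ we are done. If $m>m_0$, note that a multiple of $\delta_0$ is the class of an algebraic cycle, by the Lefschetz $(1,1)$ theorem for $d=4$ and by the Hodge conjecture for cubic fourfolds \cite{Zuc} for $d=3$. Join this cycle with the above $0$-cycles for parameters $a_1,\ldots,a_{m-m_0}$. The result is a Hodge cycle of linear type on $X_f$ with support
$$
\{w\in L_0,\ u_i=a_iv_i\text{ for all }i\}.
$$
It is fake because $f_0|_{L_0}\ne0$. Varying the $a_i$ gives infinitely many different supports.
\end{proof}

\begin{remark}
These results do not classify all fake linear cycles. Theorem \ref{thmA} describes only the families of maximal dimension, and Theorem \ref{thmB} shows that in degrees $3$ and $4$ the others need not come from linear cycles. For $d\ge5$ we do not know whether every fake linear cycle is a combination of linear cycles.
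\end{remark}

\end{document}
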